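# Uncalibrated Stackelberg Games: Beating the Optimal Commitment Against Mean-Based Agents Is Undecidable

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal who repeatedly faces a calibrated agent can earn at most the Stackelberg value, which linear programming computes. Common learning rules such as Hedge, follow-the-perturbed-leader and fictitious play are instead *mean-based*, and against them she can sometimes earn more. Deng, Schneider and Sivan (2019) expressed her optimal utility as a control problem and left its solution open. We prove that no algorithm solves it. There is one fixed, finite payoff matrix for the agent such that, given the principal's payoff matrix, it is undecidable whether she can beat the Stackelberg value. The result holds for all mean-based agents at once, under any tie-breaking rule.

We also show that her optimal utility is not a semialgebraic function of the payoffs, already in $21\times26$ games, and that approximating it to an accuracy given in binary is PSPACE-hard. On the positive side, we give an algorithm that approximates her utility against the most favorable mean-based agent to any additive accuracy.

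## 1 Introduction

In a Stackelberg game, a principal commits to a mixed strategy and an agent best responds. The principal's best payoff is the Stackelberg value $V^\star$, the maximum of finitely many linear programs [8]. In repeated play the agent rarely sees the commitment and must learn from the past. What the principal can earn then depends on how he learns.

Haghtalab, Podimata and Yang [11] settled this question for agents who best respond to calibrated forecasts. No principal exceeds $V^\star$ in the long run, and under a regularity condition she can approach it.

Many standard learning rules work differently. They place almost all their weight on actions whose cumulative payoff is close to the best, and Braverman et al. [7] call them mean-based. Deng, Schneider and Sivan [9] showed that a principal can sometimes beat $V^\star$ against all such agents. She builds up the record of one action and then profits while the agent is slow to abandon it. They reduced her optimal utility to a control problem and left open how to solve it.

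### 1.1 Stackelberg Games with Mean-Based Agents

#### 1.1.1 Characterizing the Principal's Optimal Utility

The first question of [11] has a direct counterpart here.

**Q1. *Does the principal's optimal utility against mean-based agents have a characterization that an algorithm can check?***

It does not, even when the agent is fixed and the only question is whether $V^\star$ can be beaten.

**Theorem 1.1** (Informal version of Theorem 4.1). *There is a finite payoff matrix for the agent such that no algorithm, given the principal's payoff matrix, distinguishes these two cases:*

1. *she can earn $V^\star T+\Omega(T)$ in $T$ rounds against every mean-based agent;*
2. *she earns at most $V^\star T+o(T)$ against every mean-based agent.*

Against Hedge, the excess in the second case is $O(\sqrt T\log T)$. In every game we construct, the optimal utility against a calibrated agent is exactly $V^\star$. Thus the same games are trivial for one model of learning and undecidable for the other.

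#### 1.1.2 Approximating the Principal's Optimal Utility

The gain in the first case may be very small, which raises a second question.

**Q2. *Can the principal's optimal utility be approximated?***

**Theorem 1.2** (Informal version of Theorems 4.3 and 5.1). *The utility against the most favorable mean-based agent can be computed to any additive accuracy $\varepsilon$. With $\varepsilon$ given in binary, approximation is PSPACE-hard against any mean-based agent.*

In particular, Theorem 1.1 cannot be strengthened to a fixed additive gap.

### 1.2 Related work

**Stackelberg games beyond best responses.** The Stackelberg value caps the principal's utility against no-swap-regret agents [9, 14] and calibrated agents [11]. For mean-based agents, optimal dynamic strategies are known in structured settings, including selling to one buyer [7] and linear contracts [10]. Arunachaleswaran, Collina and Schneider [2] study the sets of outcomes that can be induced against different learners.

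**Complexity of strategizing.** The closest earlier results concern finite horizons and games of growing size. Assos, Dagan and Daskalakis [4] rule out an FPTAS against fictitious play unless P = NP. Assos, Dagan and Rajaraman [5] prove NP-hardness against Hedge with additive error $\Omega(T)$. Su and Vlatakis-Gkaragkounis [16] continue this study. Our results concern the long-run value and have smaller gaps. We know of no earlier undecidability result for this problem.

**Undecidability in control and learning.** Reachability is undecidable for systems with piecewise-constant derivatives [3] and for replicator dynamics [1]. Planning problems have been proved undecidable through products of stochastic matrices [13]. Encoding polynomials by matrix products is also a known idea [6], and our emptiness tests resemble inhibitor arcs in Petri nets. Our setting adds two difficulties. The principal can make any move at any time, so the rules of a computation can be enforced only by bounded penalties. The agent is also unconstrained near ties.

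## 2 Model & Preliminaries

### 2.1 Games and Mean-Based Agents

The principal has $m$ actions and the agent has $k$. Their payoff matrices $U_P$ and $U_A$ extend linearly to mixed strategies. The Stackelberg value is
$$V^\star=\max_{h}\ \max_{y\in\arg\max U_A(h,\cdot)}U_P(h,y).$$

In round $t\le T$, the principal picks a mixed strategy $h_t$ and the agent picks an action $y_t$. Both may randomize and use the history. The principal receives $U_P(h_t,y_t)$.

The *score* of action $y$ is $\sigma_t(y)=\sum_{s\le t}U_A(h_s,y)$. A *leader* is an action of maximum score. The *deficit* of an action is the maximum score minus its own.

**Definition 2.1** (Mean-based agent). Let $\gamma=\gamma(T)\to0$. Round $t$ is *lagging* if $y_t$ has deficit greater than $\gamma T$ after round $t-1$. An agent is *mean-based with rate $\gamma$* if, against every principal, each round is lagging with probability at most $\gamma$.

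This includes the agents of [7], with their rate multiplied by $k$. Hedge with step size $T^{-1/2}$ has rate $T^{-1/2}\ln T$ for large $T$.

Let $\mathrm{OPT}_T(\mathscr A)$ be the supremum of the principal's expected total payoff against agent $\mathscr A$. Ranging over mean-based agents, define
$$\underline V=\inf_{\mathscr A}\liminf_{T\to\infty}\frac{\mathrm{OPT}_T(\mathscr A)}T,\qquad \overline V=\sup_{\mathscr A}\limsup_{T\to\infty}\frac{\mathrm{OPT}_T(\mathscr A)}T .$$
The long-run value against any particular mean-based agent lies between them.

### 2.2 Plans and the Control Problem

**Definition 2.2** (Plan). An *$N$-phase plan* consists of nonnegative $m\times k$ matrices $\mu^1,\dots,\mu^N$ whose entries sum to $1$ in total. Its scores after phase $i$ are
$$\sigma^i(y)=\sum_{l\le i}\sum_{x,y'}\mu^l_{xy'}U_A(x,y).$$
It has *slack $\eta$* if every $y$ whose column in $\mu^i$ is nonzero has deficit at most $\eta$ at both $\sigma^{i-1}$ and $\sigma^i$. It is *exact* if it has slack $0$. Its value is $\sum_i\langle U_P,\mu^i\rangle$.

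The control problem of [9] asks for the supremum $V_{\rm ctl}$ of the values of exact plans that use one agent action per phase. Theorem 5.1, whose proof is independent of Sections 3 and 4, gives $V_{\rm ctl}\le\overline V$.

### 2.3 Background: Matrix Systems and Hard Problems

**Definition 2.3** (Matrix system). Let $0<\lambda\le\rho<1$. A *matrix system* consists of:

- nonnegative $d\times d$ matrices $M_1,\dots,M_r$ with all column sums in $[\lambda,\rho]$;
- a probability vector $a_0\in\mathbb R^d$;
- a vector $c\in[-1,1]^d$.

For a word $w=i_1\cdots i_\ell$, possibly empty, put $a_w=M_{i_\ell}\cdots M_{i_1}a_0$.

We use two classical theorems.

- **Davis–Putnam–Robinson–Matiyasevich** [15]. There is an integer polynomial $Q(a,n_1,\dots,n_r)$ such that the halting problem many-one reduces to the following question: given $a\in\mathbb N$, does $Q(a,n)=0$ have a solution $n\in\mathbb N^r$?
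- **Kozen** [12]. It is PSPACE-complete to decide whether a given list of deterministic finite automata accept a common word.

Throughout, $\|\cdot\|$ is the $\ell_1$ norm, and $v=v^+-v^-$ splits a vector into its positive and negative parts.

## 3 Encoding a Matrix System in a Game

**Theorem 3.1.** *For a matrix system, put*
$$\kappa=\frac{4(r+4)}{\lambda(1-\rho)},\qquad K=6(\kappa+d).$$
*There is a game with $m=(2r+4)d+3$ and $k=(r+5)d+2r+6$, in which $U_P$ has entries in $[-K,1]$ and $U_A$ does not depend on $c$, such that:*

1. *$V^\star=0$, and the principal has an action that always pays $0$.*
2. *If $\langle c,a_w\rangle\le0$ for all words $w$, then $\mathrm{OPT}_T(\mathscr A)\le K(2\gamma T+1)$ for every mean-based $\mathscr A$ with rate $\gamma$. Hence $\underline V=\overline V=V_{\rm ctl}=0$.*
3. *If $\langle c,a_w\rangle>0$ for some $w$, then both $\underline V$ and $V_{\rm ctl}$ are at least $\frac12(1-\rho)\rho^{2|w|+2}\langle c,a_w\rangle$.*

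*For rational data, the game is computable in polynomial time.*

**Proof and Technical Challenges Overview.** The agent's scores store vectors in several registers. The principal transfers a vector between registers, and each transfer multiplies it by a matrix. A transfer avoids a penalty only if the agent plays a matching *permit*. That permit is nearly a leader only when all other registers are nearly empty. She must therefore finish one multiplication before starting the next, and her final profit is proportional to $\langle c,a_w\rangle$.

The difficulty is that she can pay the penalty, or use the agent's freedom near ties, to make an error in every multiplication. Since words have unbounded length, these errors could accumulate. We prevent this by making every transfer a contraction. The total error is then at most a constant times the amount of cheating, and the single penalty $K$ outweighs it.

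### 3.1 The Game

**Registers.** There are $r+4$ registers $\mathsf S,\mathsf A,\mathsf B_1,\dots,\mathsf B_r,\mathsf C,\mathsf F$. They are joined by the $2r+3$ directed edges
$$\mathsf S\to\mathsf A,\qquad \mathsf A\to\mathsf B_i\to\mathsf C\quad(i\le r),\qquad \mathsf C\to\mathsf A,\qquad \mathsf A\to\mathsf F .$$
The edge $e=(\mathsf A,\mathsf B_i)$ carries the matrix $M_e=M_i$. Every other edge carries $M_e=\rho I$. Any two registers are joined by at most one edge, and each register meets at most $r+3$ edges.

A *state* $s=(z,g,\omega)$ consists of a vector $z_q\in\mathbb R^d$ for each register $q$, a vector $g\in\mathbb R^d$, and a scalar $\omega$. Put $\Gamma=(r+4)d$.

**The agent's actions.** Each action $y$ is a linear function $\ell_y$ of the state.

| Action | $\ell_y(s)$ |
|---|---|
| null | $0$ |
| overdraft alarm $(q,j)$ | $-2\Gamma z_{q,j}$ |
| cash alarm $j$ | $g_j-z_{\mathsf F,j}$ |
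| permit $R$ | $\beta_R\,\omega-\sum_{q\notin R}\langle\mathbf 1,z_q\rangle$ |

Here $j\in[d]$. A permit $R$ is either the pair of endpoints of an edge, with $\beta_R=1$, or one of $\{\mathsf S\}$ and $\{\mathsf F\}$, with $\beta_R=2$.

**The principal's actions.** Each action $x$ is an increment $v_x$ to the state, with $\|v_x\|\le2$.

| Action | Increment | Licensed by | Payoff when licensed |
|---|---|---|---|
| load | add $a_0$ to $z_{\mathsf S}$ | permit $\{\mathsf S\}$ | $0$ |
| move $(e,j)$, with $e=(p,q)$ | subtract $1$ from $z_{p,j}$ and add column $j$ of $M_e$ to $z_q$ | permit $\{p,q\}$ | $-\rho c_j^-$ if $e=(\mathsf A,\mathsf F)$, otherwise $0$ |
| cash $j$ | add $1$ to $g_j$ | permit $\{\mathsf F\}$ | $c_j^+$ |
| prime | add $1$ to $\omega$ | no action | not applicable |
| idle | zero | every action | $0$ |

If $y$ does not license $x$, then $U_P(x,y)=-K$. The agent's payoff is $U_A(x,y)=\ell_y(v_x)$. Consequently $\sigma_t(y)=\ell_y(s_t)$, where
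$$s_t=\sum_{u\le t}\sum_x h_u(x)\,v_x .$$

**Lemma 3.2** (What a permit certifies). *Suppose permit $R$ has deficit at most $\theta$ at a state with $\omega\ge0$. Put $\Delta_0=2\omega+\theta$. Then*
$$\sum_{q\notin R}\|z_q\|\le\Delta_0,\qquad \sum_q\|z_q^-\|\le\Delta_0,\qquad g_j-z_{\mathsf F,j}\le2\Delta_0\quad\text{for all }j.$$

*Proof.* Put $u=\sum_{q\notin R}\langle\mathbf 1,z_q\rangle$ and $\nu=\max\{0,\max_{q,j}(-z_{q,j})\}$. Every action $y$ satisfies $\ell_y(s)+u\le\Delta_0$. Applied to the null action and the overdraft alarms, this gives $2\Gamma\nu+u\le\Delta_0$.

The first claim follows from $\sum_{q\notin R}\|z_q\|\le u+2\Gamma\nu$. Since $u\ge-\Gamma\nu$, we also get $\Gamma\nu\le\Delta_0$, which gives the second. Finally, the cash alarms give $g_j-z_{\mathsf F,j}\le\Delta_0-u\le2\Delta_0$. ∎

*Proof of Theorem 3.1(1).* Idling always pays $0$. A positive payoff requires the agent to play permit $\{\mathsf F\}$. Suppose this permit is a best response to $h$, and let $E$ be the weight of $h$ on actions it does not license.

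At the state $\sum_xh(x)v_x$ we have $\omega\le E$ and $\langle\mathbf 1,z_{\mathsf F}\rangle\le E$. Lemma 3.2 with $\theta=0$ gives $\langle\mathbf 1,g\rangle\le(1+4d)E$. The payoff is therefore at most $(1+4d-K)E\le0$. ∎

### 3.2 Upper Bound on the Principal's Utility

Fix any realized sequence $(h_t,y_t)_{t\le T}$. Let $L$ be the number of lagging rounds. Let $E$ be the total weight, over all rounds, that $h_t$ puts on actions not licensed by $y_t$.

A *clean step* is the licensed part of a non-lagging round in which $y_t$ is a permit. Let $\hat s_t=(\hat z(t),\hat g(t),0)$ be the state obtained by adding only the increments of clean steps. Then $\|s_t-\hat s_t\|\le2(E+L)$ at all times. Priming is never licensed, so $\omega\le E$ at all times. Put
$$\Delta=2\gamma T+6E+2L+2 .$$

Apply Lemma 3.2 with $\theta=\gamma T$, and recall that one step changes $\hat s$ by at most $2$. Both just before and just after a clean step with permit $R$, we obtain:

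- **(G1)** $\|\hat z_q\|\le\Delta$ for every $q\notin R$.
- **(G2)** $\|\hat z_q^-\|\le\Delta$ for every $q$.
- **(G3)** $\hat g_j\le\hat z_{\mathsf F,j}+\Delta$ for every $j$.

Only clean steps change $\hat s$, so (G2) holds at all times.

Call register $q$ *small* if $\|\hat z_q^+\|\le\Delta$. By (G2), a small register has norm at most $2\Delta$. By (G1), while $q$ is not small, the permit of every clean step contains $q$.

Let $\mathcal K=\{\alpha a_w:\alpha\ge0,\ w\text{ a word}\}$. Every $M_e$ maps $\mathcal K$ into itself and has $\ell_1$ operator norm at most $\rho$. Hence
$$\operatorname{dist}(M_ev,\mathcal K)\le\rho\,\operatorname{dist}(v,\mathcal K)\qquad\text{for all }v.\tag{1}$$

**Lemma 3.3** (Errors do not accumulate). *If all registers other than $q$ are small at time $t$, then $\operatorname{dist}(\hat z_q(t),\mathcal K)\le\kappa\Delta$.*

*Proof.* We induct on $t$. If $q$ is small, then $\hat z_q(t)$ is within $2\Delta$ of $0\in\mathcal K$. This covers $t=0$.

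Otherwise, let $t_0<t$ be the last time at which $q$ was small. The next step increases $\|\hat z_q^+\|$. So either $q=\mathsf S$ and the step is a load, or the step uses an edge $e_0=(p,q)$.

Consider the second case. At time $t_0$ every register other than $p$ is small, by (G1) and the choice of $t_0$. The induction hypothesis gives
$$\operatorname{dist}(\hat z_p(t_0),\mathcal K)\le\kappa\Delta.\tag{2}$$

Between times $t_0$ and $t$, the permit of every clean step contains $q$. Any other register therefore changes only through its single edge with $q$, if it has one. For an edge $e$ meeting $q$, let $f_e\ge0$ be the vector of total weights of the clean moves $(e,j)$ in this period. There are three kinds of such edges.

- **The edge $e_0$.** Here $f_{e_0}=\hat z_p(t_0)-\hat z_p(t)$, and $p$ is small at time $t$. So this edge adds $M_{e_0}\hat z_p(t_0)$ to register $q$, up to an error of $2\Delta$.
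- **Another incoming edge $e=(q',q)$.** Here $f_e=\hat z_{q'}(t_0)-\hat z_{q'}(t)$, and $q'$ is small at both times. So this edge adds a vector of norm at most $4\Delta$.
- **An outgoing edge $e=(q,q')$.** Here $q'\ne p$, so $q'$ is small at both times. Thus $M_ef_e=\hat z_{q'}(t)-\hat z_{q'}(t_0)$ has norm at most $4\Delta$. Since $f_e\ge0$ and the column sums are at least $\lambda$, this edge removes a vector of norm $\|f_e\|\le4\Delta/\lambda$.

Also $\|\hat z_q(t_0)\|\le2\Delta$. Summing over the at most $r+3$ edges gives
$$\|\hat z_q(t)-M_{e_0}\hat z_p(t_0)\|\le\frac{4(r+4)}{\lambda}\Delta=(1-\rho)\kappa\Delta .$$
Together with (1) and (2), this yields $\operatorname{dist}(\hat z_q(t),\mathcal K)\le\kappa\Delta$.

If $q=\mathsf S$, all registers are small at time $t_0$. The same estimate applies, with $M_{e_0}\hat z_p(t_0)$ replaced by the total amount loaded in the period. That amount is a nonnegative multiple of $a_0$ and lies in $\mathcal K$. ∎

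*Proof of Theorem 3.1(2).* The clean steps pay a total of
$$\Pi=\langle c^+,\hat g(T)\rangle-\langle c^-,\hat z_{\mathsf F}(T)\rangle .$$
If no clean step cashes, then $\Pi\le0$.

Otherwise, let $t$ be the time just after the last clean step that cashes. Then $\hat g(T)=\hat g(t)$. Also $\hat z_{\mathsf F}(T)\ge\hat z_{\mathsf F}(t)$, because no edge leaves $\mathsf F$. By (G3),
$$\Pi\le\langle c,\hat z_{\mathsf F}(t)\rangle+d\Delta.$$
By (G1), all registers other than $\mathsf F$ are small at time $t$. By hypothesis $\langle c,\cdot\rangle\le0$ on $\mathcal K$, and $\|c\|_\infty\le1$. Lemma 3.3 therefore gives $\Pi\le(\kappa+d)\Delta=K\Delta/6$.

The licensed parts of lagging rounds pay at most $L$, and unlicensed actions pay $-KE$. The total payoff is at most
$$\frac K6(2\gamma T+6E+2L+2)+L-KE\ \le\ K(\gamma T+L+1).$$
Taking expectations and using $\mathbb E L\le\gamma T$ proves the bound. Idling gives the matching lower bound of $0$ on all three values. ∎

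### 3.3 The Principal's Strategy

*Proof of Theorem 3.1(3).* We first describe a schedule in continuous time.

1. Load for one unit of time.
2. Traverse $\mathsf S\to\mathsf A$. For each letter $i$ of $w$ in order, traverse $\mathsf A\to\mathsf B_i\to\mathsf C\to\mathsf A$. Then traverse $\mathsf A\to\mathsf F$. To traverse an edge $e$ whose tail holds $a$, play move $(e,j)$ with probability $a_j/\|a\|$ for time $\|a\|$. This empties the tail and leaves $M_ea$ in the head.
3. Register $\mathsf F$ now holds $b=\rho^{2|w|+2}a_w$. Play cash $j$ with probability $b_j/\|b\|$ for time $\|b\|$.

The total duration is $\tau\le1+\sum_{i\ge0}\rho^i\le2/(1-\rho)$. If the agent always plays the intended permit, the payoff is $\langle c^+,b\rangle-\langle c^-,b\rangle=\langle c,b\rangle$.

Along this schedule, the intended permit has score $0$ and every other action has score at most $0$. After normalization it is an exact plan with one agent action per phase. This proves the bound on $V_{\rm ctl}$.

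To handle every mean-based agent, first play prime for a time $\varepsilon<\min\{1,\|b\|\}$. The null action and the alarms still have nonpositive scores throughout. The permits behave as follows.

- **During a traversal of $(p,q)$,** the intended permit has score $\varepsilon$. Every other permit omits $p$ or $q$, so its score is at most $2\varepsilon-\min\{\|z_p\|,\|z_q\|\}$. This is nonpositive except for a time of at most $2\varepsilon+2\varepsilon/\lambda$.
- **During loading and cashing,** the intended permit has score $2\varepsilon$. Every other permit has score at most $\varepsilon$, except in the first $\varepsilon$ units of loading.

So outside finitely many intervals of total length $O(\varepsilon)$, the intended permit leads all other actions by at least $\varepsilon$. The implied constant depends only on the system and on $w$.

Stretch this schedule to $T$ rounds, and in each round play its time average over that round. The state after each round then agrees with the stretched schedule. In all but $O(\varepsilon T)+O(1)$ rounds, the intended permit leads by at least $\varepsilon T/(\tau+\varepsilon)$. For large $T$ this exceeds $\gamma T$, so the agent plays that permit with probability at least $1-\gamma$.

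The expected average payoff is therefore at least
$$\frac{\langle c,b\rangle}{\tau+\varepsilon}-O(\varepsilon)-o(1).$$
Letting $T\to\infty$ and then $\varepsilon\to0$ proves the bound on $\underline V$. ∎

## 4 Undecidability and Hardness

We now choose the matrix system. In this section, "the value" may mean $V_{\rm ctl}$ or any quantity between $\underline V$ and $\overline V$.

**Theorem 4.1.** *There is a fixed rational matrix $U_A$ for which the halting problem many-one reduces to the following problem. The input is a rational matrix $U_P$ with $V^\star=0$. It is promised that either $\underline V>0$ and $V_{\rm ctl}>0$, or $\underline V=\overline V=V_{\rm ctl}=0$. The task is to decide which.*

*Proof.* Take $Q$ from Section 2.3, and let $\delta$ be twice its total degree in $n$. Let $\phi(n)\in\mathbb N^d$ list all monomials of degree at most $\delta$ in $n_1,\dots,n_r$, including the constant $1$.

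By the binomial theorem, $\phi(n+e_i)=N_i\phi(n)$ for a nonnegative integer matrix $N_i$ with unit diagonal. Let $\Lambda$ be the largest column sum of these matrices, and set
$$M_i=\frac{N_i}{2\Lambda},\qquad \lambda=\frac1{2\Lambda},\qquad \rho=\frac12,\qquad a_0=\phi(0).$$
Then $a_w$ is a positive multiple of $\phi(n)$, where $n_i$ counts the occurrences of $i$ in $w$. Every $n\in\mathbb N^r$ arises in this way.

Given $a\in\mathbb N$, let $c$ be the coefficient vector of the polynomial $1-Q(a,\cdot)^2$, scaled by a positive rational to lie in $[-1,1]^d$. Since $Q$ takes integer values, some word has $\langle c,a_w\rangle>0$ exactly when $Q(a,\cdot)$ has a root in $\mathbb N^r$.

Apply Theorem 3.1. Only $c$ depends on $a$, so $U_A$ is fixed. ∎

It follows that no computable function of the game bounds the number of phases an exact plan needs in order to beat $V^\star$. Given such a bound, finitely many linear programs would decide the problem in Theorem 4.1.

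Small games already rule out formulas of the kind available for calibrated agents.

**Theorem 4.2.** *There is a $21\times26$ matrix $U_A$ for which the value is not a semialgebraic function of $U_P$.*

*Proof.* Use the system above with $r=1$ and $\delta=2$. Then $d=3$, $m=21$ and $k=26$.

For real $\alpha$, let $c$ be the coefficient vector of $\frac1{16}-(n-\alpha)^2$, divided by $(1+|\alpha|)^2$. The resulting $U_P$ is a semialgebraic function of $\alpha$. By Theorem 3.1, the value is positive exactly when $\operatorname{dist}(\alpha,\mathbb N)<1/4$. This set has infinitely many components, so it is not semialgebraic. ∎

By the Tarski–Seidenberg theorem, the value is therefore not the optimum of any finite family of linear or semidefinite programs with coefficients polynomial in the payoffs.

**Theorem 4.3.** *Given a game with $|U_P|\le1$ and an accuracy $\varepsilon$ written in binary, it is PSPACE-hard to approximate the value within $\varepsilon$.*

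*Proof.* Take $\ell$ deterministic automata with $d$ states in total over an alphabet of size $r$. Put $\lambda=\rho=1-2^{-d}$. Let $M_i$ be $\rho$ times the block-diagonal transition matrix of letter $i$. Let $a_0$ be uniform on the $\ell$ start states. Set $c_j=\frac1{2\ell}$ on accepting states and $c_j=\frac1{2\ell}-1$ on the others.

If $b$ of the automata reject $w$, then
$$\langle c,a_w\rangle=\rho^{|w|}\Big(\frac1{2\ell}-\frac b\ell\Big).$$
This is positive exactly when $b=0$.

If there is no common word, the value is $0$. Otherwise there is one of length less than $2^d$, since the product automaton has at most $2^d$ states. As $\rho^{2^d}\ge1/4$, Theorem 3.1 then gives a value of at least $2^{-d}/(256\ell)$.

Finally, divide $U_P$ by $K=O(r2^d)$. The remaining gap has polynomially many bits, and Kozen's theorem finishes the proof. ∎

## 5 An Algorithm for Approximating the Best-Case Utility

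Fix a rational $B>0$ with $|U_A|\le B$. Let $W(N,\eta)$ be the largest value of an $N$-phase plan with slack $\eta$. It can be computed by solving one linear program for each choice of the agent actions allowed in each phase.

**Theorem 5.1.** *For every $N$,*
$$W(N,0)\ \le\ \overline V\ \le\ W(N,3B/N),$$
*and both sides converge to $\overline V$ as $N\to\infty$.*

The algorithm increases $N$ until the two sides differ by at most $\varepsilon$. The theorem also shows that $\overline V>V^\star$ holds exactly when $W(N,0)>V^\star$ for some $N$. With Theorem 4.1, deciding whether $\overline V>V^\star$ is therefore equivalent to the halting problem.

*Proof.* We repeatedly use that the deficit of an action is a convex function of the score vector.

**Step 1: the lower bound.** Take an exact plan and stretch it to $T$ rounds. Cut each phase into blocks of about $\sqrt T$ rounds. In each block, schedule every pair $(x,y)$ for its share of the rounds, up to rounding.

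If the principal follows this schedule, the scores stay within $O(\sqrt T)$ of the plan's piecewise-linear path. By convexity, each scheduled agent action has deficit $O(\sqrt T)$.

Consider the agent who plays the scheduled action when its deficit is at most $T^{2/3}$, and otherwise plays a leader. He is mean-based, and he follows the schedule for large $T$. The principal's average payoff tends to the value of the plan.

**Step 2: the upper bound.** Take any realized play with $L$ lagging rounds. In those rounds, replace the agent's action by a leader. This leaves the scores unchanged and changes the payoff by $O(L)$.

Split the rounds into $N$ nearly equal blocks, and let $\mu^i$ be the joint counts in block $i$ divided by $T$. Deficits change by at most $2B$ per round. So this plan has slack at most $\gamma+2B/N+2B/T$, which is below $3B/N$ for large $T$. Since $\mathbb EL\le\gamma T$, we get $\overline V\le W(N,3B/N)$.

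**Step 3: a limiting path.** Put $W^*=\limsup_NW(N,3B/N)$. As $W(N,0)$ is nondecreasing in $N$, it remains to find exact plans with values arbitrarily close to $W^*$ or above it.

Interpolate each optimal plan linearly, using total mass as time. This gives a nondecreasing, $1$-Lipschitz path of cumulative joint counts on $[0,1]$. By the Arzelà–Ascoli theorem, a subsequence converges uniformly to a path $n(\cdot)$ with $\langle U_P,n(1)\rangle=W^*$.

Let $\mathcal L(t)$ be the set of leaders at $n(t)$. Two properties hold.

- By continuity, $\mathcal L(u)\subseteq\mathcal L(t)$ for all $u$ close enough to $t$.
- If $y\notin\mathcal L(t)$, column $y$ of $n$ is constant near $t$. Indeed, by convexity each approximating path uses $y$ only where its deficit is at most the slack, and the slacks tend to $0$.

**Step 4: finitely many phases.** Call an interval $[t,t']$ with $t<t'$ *good* if $\mathcal L(t)=\mathcal L(t')$ and this set contains $\mathcal L(u)$ for all $u\in[t,t']$.

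The map $\mathcal L$ has finitely many level sets, and each has only countably many points that are isolated from the right. So all but countably many $t$ are left endpoints of arbitrarily short good intervals. By Vitali's covering theorem, finitely many disjoint good intervals cover all of $[0,1]$ except a set of measure at most $\varepsilon$.

On each good interval, use the single phase $n(t')-n(t)$. It uses only actions that lead at both ends.

In each gap between good intervals, keep the principal's total counts and play them at a constant rate. The scores then move along a straight segment with the same endpoints. This segment splits into at most $k$ pieces, each with a fixed leader. Make each piece a phase in which the agent plays that leader.

The result is an exact plan of value at least $W^*-2\varepsilon\max|U_P|$. ∎

## 6 Discussion and Future Directions

Against calibrated agents, the principal's long-run utility is given by finitely many linear programs. Against mean-based agents, even comparing it with that benchmark is as hard as the halting problem. The difference comes from the order of play. Calibration constrains only aggregate statistics, while a mean-based agent's response depends on the running totals at every moment, and this is enough to force a sequence of matrix multiplications.

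Our results leave several questions open.

**Smaller games.** The fixed agent in Theorem 4.1 comes from a universal Diophantine equation and has very many actions. We do not know the least number of agent actions at which undecidability begins.

**The cost of approximation.** Theorem 5.1 gives no explicit convergence rate, and it applies only to $\overline V$. We have not shown that $\underline V$, $V_{\rm ctl}$ or the value against Hedge can be approximated in every game.

**Structured games.** The construction uses the freedom to penalize individual action pairs. Security games and contracts tie the two players' payoffs together, and exact optimization may be decidable there.

## References

1. G. Andrade, R. Frongillo, G. Piliouras. No-regret learning in games is Turing complete. EC 2023.
2. E. Arunachaleswaran, N. Collina, J. Schneider. Pareto-optimal algorithms for learning in games. EC 2024.
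3. E. Asarin, O. Maler, A. Pnueli. Reachability analysis of dynamical systems having piecewise-constant derivatives. *Theoretical Computer Science* 138, 1995.
4. A. Assos, Y. Dagan, C. Daskalakis. Maximizing utility in multi-agent environments by anticipating the behavior of other learners. NeurIPS 2024.
5. A. Assos, Y. Dagan, N. Rajaraman. Computational intractability of strategizing against online learners. COLT 2025.
6. P. Bell, V. Halava, T. Harju, J. Karhumäki, I. Potapov. Matrix equations and Hilbert's tenth problem. *International Journal of Algebra and Computation* 18, 2008.
7. M. Braverman, J. Mao, J. Schneider, S. M. Weinberg. Selling to a no-regret buyer. EC 2018.
8. V. Conitzer, T. Sandholm. Computing the optimal strategy to commit to. EC 2006.
9. Y. Deng, J. Schneider, B. Sivan. Strategizing against no-regret learners. NeurIPS 2019.
10. G. Guruganesh, Y. Kolumbus, J. Schneider, I. Talgam-Cohen, E.-V. Vlatakis-Gkaragkounis, J. Wang, S. M. Weinberg. Contracting with a learning agent. NeurIPS 2024.
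11. N. Haghtalab, C. Podimata, K. Yang. Calibrated Stackelberg games: Learning optimal commitments against calibrated agents. arXiv:2306.02704.
12. D. Kozen. Lower bounds for natural proof systems. FOCS 1977.
13. O. Madani, S. Hanks, A. Condon. On the undecidability of probabilistic planning and related stochastic optimization problems. *Artificial Intelligence* 147, 2003.
14. Y. Mansour, M. Mohri, J. Schneider, B. Sivan. Strategizing against learners in Bayesian games. COLT 2022.
15. Y. Matiyasevich. *Hilbert's Tenth Problem*. MIT Press, 1993.
16. Y. Su, E.-V. Vlatakis-Gkaragkounis. The complexity of strategizing against no-regret learners: Pure when it is easy, hard even when mixed. arXiv:2610.36261, 2026.
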